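\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{{\cal O}}
\newcommand{\MM}{{\cal M}}
\newcommand{\N}{\mathrm{norm}}
\newcommand{\num}{\mathrm{num}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{center}
{\Large\bf A short solution of the planar coincidence problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3mm}

\begin{abstract}
Pleasants, Baake and Roth classified the coincidence isometries of planar
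modules with $N$-fold symmetry and, for class number 1, counted the coincidence
site modules by a quotient of $\zeta$-functions. We derive their two main
theorems from one short argument, which consists in dividing an ideal by its
greatest common divisor with its complex conjugate. No Euler products, splitting
laws or ramification theory are needed. The same argument gives the generating
functions for every class number.
\end{abstract}

\section{Introduction}

Two adjacent grains of a crystal are often so oriented that their lattices share
a sublattice of small index, the coincidence site lattice (CSL) \cite{Bollmann}.
For a planar quasicrystal with $N$-fold symmetry, the lattice is replaced by an
ideal in the integers of a cyclotomic field $K$ \cite{MRW}, and the CSL by a
coincidence site module (CSM). One wants to know which isometries produce a CSM,
what its index is, and how many CSMs have a given index.

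Pleasants, Baake and Roth \cite{PBR} answered all three questions when $K$ has
class number~1 (their Theorem~3), and the first two in general (their Theorem~4).
Their proof factorizes a rotation with the help of unique factorization in both
$K$ and its real subfield $L$. It then sorts the prime factors by the rational
primes below them, forms an Euler product, and compares this in three cases with
the Euler products of $\zeta_K$ and $\zeta_L$. The comparison requires knowing
which primes ramify in $K/L$. Larger class numbers are handled separately, by a
condition on units. Baake and Grimm \cite{BG} follow the same route for class
number 1; see \cite{BZ} for a survey of the subject.

Here we prove both theorems without ever decomposing a rational prime. For class
number 1, the CSMs are the ideals that are coprime to their conjugates. Every
ideal is uniquely the product of such an ideal and a self-conjugate one, and the
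self-conjugate ideals can be listed by subtracting a number from its conjugate.
The $\zeta$-function formula is a transcription of these three statements. For
other class numbers one only has to keep track of ideal classes.

Several ingredients have been used before. Describing a rotation by its
numerator is the starting point of \cite{PBR}. Completing a sum over primitive
points to a $\zeta$-function is an old device, which Petersen and Sinclair
\cite{PS} apply to the numbers of norm 1 in quadratic fields. Closest to our
argument is the work of Akhtari, Vaaler and Widmer \cite{AVW}, who show that the
numbers of norm 1 in a CM field form a free Abelian group of infinite rank modulo
torsion, and count them asymptotically by height. They use Hilbert's Theorem~90
and split an ideal into three factors, defined by means of the ramified primes.
Our Proposition~\ref{factor} is a two-factor form of that splitting, and our
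Proposition~\ref{classes} is the same use of Hilbert's theorem. The list in
Proposition~\ref{ambiguous} is a familiar consequence of ramification theory,
which we obtain directly instead.

Section~2 shows the idea on the square lattice. Section~3 carries it out for all
$N$ and deduces the theorem for class number 1, and Section~4 gives two numerical
checks. Section~5 treats arbitrary class numbers, including the example $N=46$.
After some concluding remarks, an appendix proves the three elementary facts
used in Section~3. Sections~2 and~4 are not needed for the proofs.

\section{The square lattice as a model}

A coincidence rotation of $\ZZ[i]$ is multiplication by a number
$\gamma\in\QQ(i)$ with $|\gamma|=1$. If $\gamma=\alpha/\beta$ is in lowest terms,
so is $\gamma=\ol\beta/\ol\alpha$, whence $\beta$ is an associate of $\ol\alpha$.
The CSLs are therefore the ideals $(\alpha)$ with $\alpha$ coprime to $\ol\alpha$.

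Any Gaussian integer $x\ne0$ becomes such an $\alpha$ on division by
$\gcd(x,\ol x)$. This divisor is an associate of its own conjugate, so it lies on
a coordinate axis or a diagonal. Up to a unit it is $k$ or $k(1-i)$ with $k\ge1$,
and its norm is $k^2$ or $2k^2$. Summing over all ideals $(x)$, we find that the
Dirichlet series $\Phi(s)$ counting the CSLs by index satisfies
\[
   \zeta_{\QQ(i)}(s)=\Phi(s)\,(1+2^{-s})\,\zeta(2s).
\]
We did not need to know which primes are sums of two squares.

\section{Lowest terms and the unique factorization case}

\subsubsection*{Modules and cyclotomic integers}

Let $n\ge3$ be odd or divisible by 4, and put
\[
  N=\lcm(n,2),\quad \xi=e^{2\pi i/n},\quad K=\QQ(\xi),\quad \OO=\ZZ[\xi],\quad
  L=K\cap\RR,\quad \OO_L=\OO\cap\RR .
\]
As in \cite{PBR}, an {\em $n$-module} $\MM$ is a non-zero subgroup of $\OO$
invariant under multiplication by $\xi$, that is, a non-zero ideal. Modules that
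differ by a rotation and a change of scale are {\em equivalent}, so the
equivalence classes are the ideal classes. A linear isometry $R$ of the plane is
a {\em coincidence isometry} if the index $\Sigma(R)=[\MM:\MM\cap R\MM]$ is
finite, and $\MM\cap R\MM$ is then its CSM. We write $OC(\MM)$ for the set of
these isometries and $SOC(\MM)$ for the rotations among them.

We take the following textbook material for granted \cite{Nark,W}. The field $K$
is Abelian of degree $\phi(n)$, and $\OO$ is its ring of integers. Fractional
ideals factorize uniquely into primes, with the sum as gcd and the intersection
as lcm. The norm $\N(\fa)=[\OO:\fa]=[\MM:\fa\MM]$ is multiplicative, and the norm
of $(\alpha)$ is the product of the moduli of the algebraic conjugates of
$\alpha$. The class number $h$ is finite. Below, ideals are non-zero, and they
are integral unless called fractional. All Dirichlet series converge absolutely
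for $\mathrm{Re}(s)>1$.

Let $S=\{\gamma\in K:|\gamma|=1\}$ and $\lambda=1-\xi$. We need three classical
facts, whose short proofs are in the appendix.

\begin{fact}\label{roots}
$S\cap\OO$ is the group $C_N$ of $N$th roots of unity.
\end{fact}

\begin{fact}\label{lam}
The norm of $\lambda$ is $p$ if $n$ is a power of a prime $p$, and $1$ otherwise.
Moreover, $\ol\lambda$ is an associate of $\lambda$, and $\xi-\ol\xi$ divides
$\lambda^2$.
\end{fact}

\begin{fact}\label{euclid}
Infinitely many prime ideals differ from their complex conjugates.
\end{fact}

Call an ideal $\fa$ {\em reduced} if $\fa+\ol\fa=\OO$, so that $\fa/\ol\fa$ is in
lowest terms. Call an ideal $\fb$ {\em ambiguous} if $\ol\fb=\fb$.

\subsubsection*{Coincidence isometries in lowest terms}

An isometry $R$ has the form $z\mapsto\gamma z$ or $z\mapsto\gamma\ol z$ with
$|\gamma|=1$. If $\Sigma(R)$ is finite, then $R$ maps some non-zero point of
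$\MM$ into $\MM$, and so $\gamma\in S$.

Conversely, let $\gamma\in S$. Then $R\MM=\fr\MM$, where $\fr$ is the fractional
ideal $(\gamma)$ for a rotation and $\gamma\ol\MM\MM^{-1}$ for a reflection. In
both cases $\fr\ol\fr=\OO$. If $\fr=\fa/\fa'$ is in lowest terms, then so is
$\fr=\ol{\fa'}/\ol\fa$. Hence $\fa'=\ol\fa$, the ideal $\fa$ is reduced, and
\[
   \MM\cap R\MM=(\OO\cap\fr)\MM=\fa\MM .
\]
The CSM and $\fr$ thus determine each other. By Fact~\ref{roots}, two elements of
$S$ generate the same fractional ideal exactly when their quotient is in $C_N$.
We obtain:

\begin{prop}\label{csm}
The coincidence isometries of $\MM$ are the maps $z\mapsto\gamma z$ and
$z\mapsto\gamma\ol z$ with $\gamma\in S$. To each of them belongs a unique
reduced ideal $\fa$ with $R\MM=(\fa/\ol\fa)\MM$. The CSM is $\fa\MM$ and the
index is $\N(\fa)$. Two rotations, or two reflections, have the same CSM if and
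only if they differ by a factor from $C_N$.
\end{prop}

In particular, $SOC(\MM)=S$ and $OC(\MM)=S\rtimes\ZZ_2$ for every module, where
$\ZZ_2$ is generated by complex conjugation and acts on $S$ by inversion.

\subsubsection*{Removing the ambiguous part of an ideal}

If $\fc=\fa\fb$ with $\fb$ ambiguous, then $\fc+\ol\fc=(\fa+\ol\fa)\fb$. So $\fa$
is reduced precisely when $\fb=\fc+\ol\fc$. Since $\fc+\ol\fc$ is an ambiguous
divisor of $\fc$, this gives:

\begin{prop}\label{factor}
Every ideal is, in exactly one way, the product of a reduced ideal and an
ambiguous ideal.
\end{prop}

It remains to list the ambiguous ideals. As $\xi$ is not real and
$\xi^2=(\xi+\ol\xi)\xi-1$, we have $\OO=\OO_L\oplus\OO_L\xi$. An ideal $\fm$ of
$\OO_L$ therefore extends to the ambiguous ideal $\fm\OO=\fm\oplus\fm\xi$, which
determines $\fm$ and has norm $[\OO_L:\fm]^2$. By Fact~\ref{lam}, the ideal
$\lambda\fm\OO$ is ambiguous too.

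There are no others. Indeed, $\lambda$ is a unit or a prime, so any ambiguous
ideal can be written as $\lambda^k\fb$ with $k\ge0$ and $\fb$ coprime to
$\lambda$. By Fact~\ref{lam}, $\fb$ is ambiguous and $\xi-\ol\xi$ is invertible
modulo $\fb$. For $\beta=u+v\xi\in\fb$, with $u,v\in\OO_L$, we have
\[
    v\,(\xi-\ol\xi)=\beta-\ol\beta\in\fb .
\]
Hence $v\in\fb$, and then $u\in\fb$. This shows that $\fb=(\fb\cap\OO_L)\OO$.
As $(\lambda^2)$ has the real generator $\lambda\ol\lambda$, the ideal
$\lambda^k\fb$ is of the form $\fm\OO$ or $\lambda\fm\OO$.

If $\lambda$ is a unit, these two families are the same. If $\lambda$ has norm
$p$, they are disjoint, because the norms are squares in the first and $p$ times
squares in the second. With the Dedekind $\zeta$-function
$\zeta_L(s)=\sum_\fm[\OO_L:\fm]^{-s}$, the result reads:

\begin{prop}\label{ambiguous}
The ambiguous ideals are the ideals $\fm\OO$ and $\lambda\fm\OO$, with $\fm$ an
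ideal of $\OO_L$, and
\begin{equation}\label{Z}
  Z(s):=\sum_{\fb\ \mathrm{ambiguous}}\N(\fb)^{-s}=
  \begin{cases}
    (1+p^{-s})\,\zeta_L(2s),&\text{if $n$ is a power of a prime $p$},\\
    \zeta_L(2s),&\text{otherwise}.
  \end{cases}
\end{equation}
\end{prop}

\subsubsection*{Rotations and their number for class number 1}

Only now do we assume that $h=1$. Every module is then equivalent to $\OO$, which
is invariant under complex conjugation. The reflection $z\mapsto\gamma\ol z$ thus
has the same CSM on $\OO$ as the rotation $\gamma$.

From each pair of distinct conjugate prime ideals choose one, and a generator
$\omega_k$ of it. By Fact~\ref{euclid}, $k$ runs through all positive integers.
A reduced ideal has no ambiguous prime factor and involves at most one prime of
each pair. So the reduced ideals are generated, once each, by the numbers
\[
   \alpha=\prod_{t_k>0}\omega_k^{\,t_k}\prod_{t_k<0}\ol\omega_k^{\,-t_k},
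\]
where the $t_k$ are integers, almost all zero. By Proposition~\ref{csm}, the
ideal $(\alpha)$ belongs to the $N$ rotations $\varepsilon\alpha/\ol\alpha$ with
$\varepsilon\in C_N$, and to no other rotation. Every coincidence rotation
therefore has a unique expression
\begin{equation}\label{canon}
   \gamma=\varepsilon\prod_k\Bigl(\frac{\omega_k}{\ol\omega_k}\Bigr)^{t_k},
   \qquad\mbox{and}\qquad
   \Sigma(\gamma)=\prod_k\N(\omega_k)^{|t_k|}.
\end{equation}
The CSMs of $\OO$ are exactly the reduced ideals. If $\Phi(s)$ is their
generating function, Proposition~\ref{factor} says that
$\zeta_K(s)=\Phi(s)Z(s)$. This completes the proof of Theorem~3 of \cite{PBR}:

\begin{theorem}\label{one}
Suppose that $K$ has class number $1$, which happens for $29$ values of $n$
{\rm\cite{MM}}, and let $\MM$ be an $n$-module. Then
\[
   SOC(\MM)=C_N\times\bigoplus_{k\ge1}\,\langle\omega_k/\ol\omega_k\rangle
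   \simeq C_N\times\ZZ^{(\aleph_0)},
\]
and $OC(\MM)$ is the semidirect product of this group with the group generated by
a reflection symmetry $T$ of $\MM$. The isometries $\gamma$ and $\gamma T$ both
have the index given in $(\ref{canon})$. If $f(m)$ is the number of CSMs of index
$m$, there are $Nf(m)$ coincidence rotations of index $m$, and
\[
  \sum_{m=1}^\infty\frac{f(m)}{m^s}=
  \begin{cases}
   (1+p^{-s})^{-1}\zeta_K(s)/\zeta_L(2s),&\text{if $n$ is a power of a prime $p$},\\
   \zeta_K(s)/\zeta_L(2s),&\text{otherwise}.
  \end{cases}
\]
\end{theorem}

\section{Examples: $N=10$ and $12$}

Individual values of $f$ follow by comparing coefficients in $\zeta_K=\Phi Z$.
Let $a_K(m)$ and $a_L(m)$ be the well-known numbers of ideals of norm $m$ in the
two fields. For $n=5$ we get
\[
  f(5)=a_K(5)-1=0,\qquad f(11)=a_K(11)=4,\qquad f(121)=a_K(121)-a_L(11)=8,
\]
and for $n=12$
\[
  f(4)=a_K(4)-a_L(2)=0,\qquad f(25)=a_K(25)-a_L(5)=2 .
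\]
These values agree with the series listed in \cite{PBR}.

\section{Arbitrary class number}

Propositions~\ref{csm}--\ref{ambiguous} hold for every $n$. What changes for
$h>1$ is that a reduced ideal need not belong to any isometry.

\subsubsection*{Which reduced ideals occur}

Let $H^+$ be the subgroup of the class group formed by the classes that contain
an ambiguous ideal. By Proposition~\ref{ambiguous}, these are the classes of the
ideals extended from $L$.

The elements of $S$ are the quotients $x/\ol x$ with $0\ne x\in K$: take
$x=1+\gamma$, or $x=\xi-\ol\xi$ when $\gamma=-1$. We may clear denominators so
that $x\in\OO$. The equation $\fc=(x/\ol x)\,\ol\fc$ says that $\ol x\fc$ is equal
to its conjugate. Hence an ideal $\fc$ satisfies $\fc=\gamma\ol\fc$ for some
$\gamma\in S$ if and only if its class $[\fc]$ lies in $H^+$.

Now $R\MM=(\fa/\ol\fa)\MM$ means $\fa=\gamma\ol\fa$ for a rotation, and
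$\fa\MM=\gamma\,\ol{\fa\MM}$ for a reflection. Consequently:

\begin{prop}\label{classes}
A reduced ideal $\fa$ belongs to a coincidence rotation of $\MM$ if and only if
$[\fa]\in H^+$, and to a coincidence reflection if and only if $[\fa\MM]\in H^+$.
In particular, $\MM$ has a reflection symmetry if and only if $[\MM]\in H^+$.
\end{prop}

Thus $H^+$ is the group called $H_2$ in \cite{PBR}. Multiplying $\fa$ by an
ambiguous ideal does not affect either condition. By Proposition~\ref{factor},
the CSMs of rotations and of reflections therefore have the generating functions
\begin{equation}\label{general}
  \frac{1}{Z(s)}\sum_{[\fc]\in H^+}\N(\fc)^{-s}
  \qquad\mbox{and}\qquad
  \frac{1}{Z(s)}\sum_{[\fc\MM]\in H^+}\N(\fc)^{-s},
\end{equation}
respectively, where $\fc$ runs through all ideals with the stated property.

\subsubsection*{Generators for the rotations}

Choose one prime $\fp_j$ ($j\ge1$) from each pair of distinct conjugate prime
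ideals, and let $v_j$ denote the exponent of $\fp_j$ in a number or a fractional
ideal. By Proposition~\ref{csm}, we have
$\fr=\prod_j(\fp_j/\ol\fp_j)^{v_j(\fr)}$ and
\begin{equation}\label{index}
  \Sigma(R)=\prod_j\N(\fp_j)^{|v_j(\fr)|},\qquad
  v_j(\fr)=\begin{cases}
     v_j(\gamma),&\text{for a rotation},\\
     v_j(\gamma)+v_j(\ol\MM)-v_j(\MM),&\text{for a reflection}.
  \end{cases}
\end{equation}

Let $S_k$ be the group of all $\gamma\in S$ with $v_j(\gamma)=0$ for $j>k$. Then
$S_0=C_N$, and $S$ is the union of the $S_k$. The homomorphism $v_k:S_k\to\ZZ$
has kernel $S_{k-1}$. It is not zero, because $\fp_k^h=(x_k)$ is principal and
$v_k(x_k/\ol x_k)=h$. Choose $\gamma_k\in S_k$ with $v_k(\gamma_k)$ positive and
minimal. Then $S_k=S_{k-1}\times\langle\gamma_k\rangle$, and so
\begin{equation}\label{basis}
   S=C_N\times\bigoplus_{k\ge1}\,\langle\gamma_k\rangle .
\end{equation}

Such a $\gamma_k$ can be found by a finite search. Multiplying it by powers of
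$x_j/\ol x_j$ for $j<k$, we may assume that $0\le v_j(\gamma_k)\le h$ for all
$j\le k$. With $D=\prod_{j\le k}\N(\fp_j)^h$, the number $D\gamma_k$ then lies in
$\OO$, and all its algebraic conjugates have modulus $D$ (see the proof of
Fact~\ref{roots}). This gives explicit bounds for its coordinates in the integral
basis $1,\xi,\dots,\xi^{\phi(n)-1}$. The class number, the prime ideals and the
exponents $v_j$ are computable by standard algorithms \cite{Cohen}.

\subsubsection*{Reflections of a prime ideal}

Formula (\ref{index}) covers the reflections of any module. To recover the form
given in \cite{PBR}, we use the classical theorem that every ideal class of a
number field contains infinitely many prime ideals of prime norm
\cite[Ch.~7]{Nark}; it is needed for nothing else. By
Proposition~\ref{ambiguous}, only finitely many ambiguous ideals have prime norm.
Every module is therefore equivalent to a prime ideal $\fp\ne\ol\fp$, which we
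may label $\fp_1$.

For $\MM=\fp_1$, passing from the rotation $\gamma$ to the reflection
$z\mapsto\gamma\ol z$ replaces $|v_1(\gamma)|$ by $|v_1(\gamma)-1|$ in
(\ref{index}) and changes nothing else. If $\num(\gamma)$ is the numerator of
$(\gamma)$ in lowest terms, the index of this reflection is thus
\begin{equation}\label{refl}
  \begin{cases}
    \N(\num(\gamma))/\N(\fp),&\text{if $\fp$ divides $\num(\gamma)$},\\
    \N(\num(\gamma))\cdot\N(\fp),&\text{otherwise}.
  \end{cases}
\end{equation}
Together with the example below, this proves Theorem~4 of \cite{PBR}, with the
generating functions as a supplement:

\begin{theorem}\label{two}
For every $n$ and every $n$-module $\MM$, the group $SOC(\MM)$ is the direct
product $(\ref{basis})$ of $C_N$ and countably many infinite cyclic groups, whose
generators are effectively computable and depend only on $n$. Complex conjugation
represents the coset of coincidence reflections. All indices are given by
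$(\ref{index})$. Every module is equivalent to a prime ideal $\fp\ne\ol\fp$, for
which the indices of the reflections are $(\ref{refl})$. These can depend on the
module, and a module need not have a reflection symmetry. The CSMs of rotations
and of reflections are counted by the series $(\ref{general})$, and each arises
from exactly $N$ isometries of the respective kind.
\end{theorem}

\subsubsection*{A module without a mirror: $N=46$}

For $n=23$ we use the classical argument for the failure of unique factorization
in this field, discovered by Kummer (compare \cite[Ch.~1]{W}). The field $K$ has
degree 11 over its subfield $F=\QQ(\sqrt{-23})$. The integer
$\theta=(3+\sqrt{-23})/2$ satisfies $\theta\ol\theta=8$ and $\theta+\ol\theta=3$,
so it is coprime to $\ol\theta$. Hence $(\theta)=\fq^3$ for an ideal $\fq$ of $F$
with $\fq\ol\fq=(2)$. This ideal is not principal, since $a^2+23b^2=8$ has no
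solution in integers, and so its class has order 3.

Put $\MM=\fq\OO$. If $\MM=\gamma\ol\MM$, then $\MM^2=(2\gamma)$, and taking norms
from $K$ to $F$ shows that $\fq^{22}$ is principal. This is impossible because
$3\nmid22$. So $\MM$ has no reflection of index 1, whereas $\OO$ has one.

\medskip\noindent{\bf Remark}\quad
Here $h=3$ \cite{W}, so $H^+$ is trivial and the first sum in (\ref{general})
runs over the principal ideals. There are 11 primes of norm 47 in each of the two
other classes. The rotations therefore give $11^2-11=110$ CSMs of index $47^2$,
as in \cite{PBR}, and $2\binom{13}{3}=572$ of index $47^3$. To obtain the latter
value from the closed formula for this example in the arXiv version of
\cite{PBR}, its local factor $(1-2x)/(1-x)$ has to be corrected to
$(1-x^2)/(1+x+x^2)$. The terms listed there are not affected.

\section{Concluding remarks}

The two parts of the generating function now have a direct meaning: the numerator
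counts ideals, and the denominator removes their ambiguous factors. The
exceptional factor $1+p^{-s}$ records whether or not $1-\xi$ is a unit. The
decomposition of rational primes is useful for tabulating coefficients, but plays
no part in the proof, and neither does the class number of $L$.

We have dealt only with modules. To pass to a particular tiling, one still needs
the correction for overlapping windows described in \cite{PBR}.

\section*{Appendix: proofs of the three facts}

\noindent{\bf Fact \ref{roots}}\quad This is Kronecker's argument. Complex
conjugation commutes with every automorphism $\sigma$ of $K$, so
$|\sigma(\gamma)|^2=\sigma(\gamma\ol\gamma)=1$ for $\gamma\in S$. The minimal
polynomials of the elements of $S\cap\OO$ thus have bounded integer coefficients.
Hence $S\cap\OO$ is a finite subgroup of $\CC^\times$, and so cyclic. Its order
$N'$ is a multiple of $N$, and $\phi(N')\le[K:\QQ]=\phi(N)$. As $N$ is even, this
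forces $N'=N$.

\medskip\noindent{\bf Fact \ref{lam}}\quad Let $P_d$ be the $d$th cyclotomic
polynomial, so that $\N(\lambda)=P_n(1)$. Evaluating $(X^m-1)/(X-1)$ at $X=1$
gives $\prod_{1<d\mid m}P_d(1)=m$ for all $m>1$. These equations determine the
numbers $P_d(1)$ recursively, and they are satisfied by the values $p$ for $d$ a
power of a prime $p$ and $1$ for all other $d$.

Next, $\ol\lambda=-\ol\xi\lambda$. Finally, $\xi=(-\xi)^{N/2+1}$, both for odd
$n$ and for $n$ divisible by 4. So $1+\xi=1-(-\xi)$ divides $1-\xi=\lambda$, and
$\xi-\ol\xi=-\ol\xi(1+\xi)\lambda$ divides $\lambda^2$.

\medskip\noindent{\bf Fact \ref{euclid}}\quad We imitate Euclid. Given finitely
many prime ideals, let $m$ be the product of their norms, and put
$\alpha=1+2m(\xi-\ol\xi)$. Then $(\alpha)$ is reduced, since $\alpha+\ol\alpha=2$
and $\alpha\equiv1\pmod 2$. Every algebraic conjugate of $\alpha$ has real part 1
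and is not real, so $\N(\alpha)>1$. Hence $\alpha$ has a prime factor $\fp$. It
differs from $\ol\fp$ because $(\alpha)$ is reduced, and from the given primes
because $\alpha\equiv1\pmod m$.

\end{document}
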